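\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm,headheight=14pt]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

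\begin{document}
\title[Twisted Jacquet modules]{A flatness criterion for twisted Jacquet modules of real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a Casselman--Wallach representation of a real linear reductive group $G$, and let $N$ be a maximal unipotent subgroup.
We prove that the single algebraic condition $H_{d+1}(\mathfrak n,\pi_K)=0$ implies
\[
 H_i(\mathfrak u,\pi\otimes\psi^{-1})=0\quad(i>d),\qquad
 H_d(\mathfrak u,\pi\otimes\psi^{-1})\text{ is Hausdorff},
\]
for every unipotent subgroup $U\subset G$ and every unitary character $\psi$ of $U$.
The condition holds with $d=0$ for all spherical standard modules and all unitary principal series of split groups, and every $\pi$ has a finite resolution by representations with $d=0$.
For arbitrary algebraic subgroups we obtain a vanishing range, and we show that principal series with irrational parameter have Hausdorff coinvariants and no higher homology.
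Finally, the Hausdorffness in Casselman's comparison theorem does not survive twisting by a character: we construct a Casselman--Wallach representation of $\GL_{16}(\R)$ with a non-Hausdorff twisted Jacquet module along the unipotent radical of a parabolic subgroup.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}\label{S:introduction}

Let $\mathbf G$ be a connected reductive algebraic group over $\R$, and let $G$ be an open subgroup of $\mathbf G(\R)$.
Choose a maximal compact subgroup $K$ and a minimal parabolic subgroup $P=MAN$ with $M\subset K$.
Gothic letters denote complexified Lie algebras.

By a unipotent subgroup $U\subset G$ we mean the group of real points of any unipotent algebraic subgroup of $\mathbf G$.
Let $\psi$ be a unitary character of $U$, and let $\pi$ be a Casselman--Wallach representation of $G$, with Harish--Chandra module $\pi_K$.
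We give the Lie algebra homology $H_i(\mathfrak u,\pi\otimes\psi^{-1})$ the quotient topology coming from the Chevalley--Eilenberg complex.
In degree zero it is the \emph{twisted Jacquet module}
\[
 \pi_{U,\psi}=\pi/\operatorname{span}\{Xv-d\psi(X)v:X\in\mathfrak u,\ v\in\pi\},
\]
where no closure is taken.
These modules are the local counterparts of Fourier coefficients of automorphic forms.

Over a $p$-adic field all twisted Jacquet functors are exact.
Over $\R$ there can be higher homology, and the quotient need not be Hausdorff.
Call $\pi$ \emph{flat} if neither happens: for every pair $(U,\psi)$, the space $\pi_{U,\psi}$ is Hausdorff and $H_i(\mathfrak u,\pi\otimes\psi^{-1})=0$ for $i>0$.
Our main theorem shows that flatness is decided by one finite-dimensional space attached to $\pi_K$.

\begin{theorem}\label{T:main}
Let $\pi$ be a Casselman--Wallach representation of $G$, and let $d\geq0$.
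The following conditions are equivalent.
\begin{enumerate}
\item $H_{d+1}(\mathfrak n,\pi_K)=0$.
\item For every unipotent subgroup $U\subset G$ and every unitary character $\psi$ of $U$, the space $H_i(\mathfrak u,\pi\otimes\psi^{-1})$ is zero for $i>d$ and Hausdorff for $i=d$.
\item There is an exact sequence $0\to\pi_d\to\cdots\to\pi_0\to\pi\to0$ in which every $\pi_j$ is a flat Casselman--Wallach representation.
\end{enumerate}
In particular, $\pi$ is flat if and only if $H_1(\mathfrak n,\pi_K)=0$.
\end{theorem}

Write $d(\pi)\leq\dim N$ for the least such $d$.
The resolution in (3) does not depend on $(U,\psi)$, and it exhibits twisted homology as the derived functor of the Hausdorff coinvariants inside the Casselman--Wallach category.

\begin{corollary}\label{C:derived}
For a resolution $\pi_\bullet\to\pi$ as in Theorem~\ref{T:main}(3), there are topological isomorphisms
\[
 H_i(\mathfrak u,\pi\otimes\psi^{-1})\simeq H_i\bigl((\pi_\bullet)_{U,\psi}\bigr)
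 \qquad(i\geq0)
\]
for all $(U,\psi)$, and $(\pi_\bullet)_{U,\psi}$ is a complex of Fr\'echet spaces.
\end{corollary}

For an irreducible representation $\sigma$ of $M$ and $\nu\in\mathfrak a^*$, let $I(\sigma,\nu)=\Ind_P^G(\sigma\otimes e^{\nu+\rho})$ be the normalized principal series.

\begin{corollary}[Examples of flat representations]\label{C:examples}
The following representations are flat.
\begin{enumerate}
\item $I(\sigma,\nu)$, if $\sigma$ is trivial on $M^\circ$ and $\operatorname{Re}\nu$ lies in the closed positive chamber.
\item Every Casselman--Wallach representation with a generalized infinitesimal character $\Lambda$ such that $\langle\Lambda,\alpha^\vee\rangle\notin\mathbb Z\setminus\{0\}$ for all roots $\alpha$ of $\mathfrak g$.
\end{enumerate}
\end{corollary}

Part (1) covers all spherical standard modules, hence all irreducible spherical principal series, and all unitary principal series of split groups.
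On the categories in (2), every twisted Jacquet functor is exact.

When $U$ is the unipotent radical of a parabolic subgroup and $\psi=1$, Casselman's comparison theorem gives Hausdorffness for every $\pi$ and in every degree.
It was proved for the minimal parabolic by Hecht--Taylor \cite{HT} and Li--Liu--Yu \cite{LLY}, and for all parabolics by Xiao--Yu \cite{XY}, who also report independent proofs by Xue.
We use only the minimal case, and the general case is a short consequence of Theorem~\ref{T:main} (Remark~\ref{R:comparison}).

For nontrivial characters, the earlier results known to us concern particular pairs $(U,\psi)$.
Casselman--Hecht--Mili\v ci\'c \cite{CHM} treated Whittaker characters.
Aizenbud--Gourevitch--Sahi \cite{AGS} treated the mirabolic nilradical; see also \cite{CWYZ}.
Wu--Zhang \cite{WZ} treated all Bernstein--Zelevinsky derivatives and an analogous functor for $\mathrm{SO}(n,n)$.
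For general degenerate Whittaker models one takes closures by definition \cite{GGS}.

These results suggest that twisted Jacquet modules along unipotent radicals of parabolic subgroups might always be Hausdorff; compare the discussion before \cite[Theorem~4.7]{WZ}.
This is false, so some hypothesis on $\pi$ is needed even for these subgroups.

\begin{theorem}\label{T:counterexample}
Let $U\subset\GL_{16}(\R)$ be the unipotent radical of the standard parabolic subgroup of type $(1,1,1,3,2,1,1,1,3,2)$.
There are a unitary character $\psi$ of $U$ and a Casselman--Wallach representation $\pi$ of $\GL_{16}(\R)$, with an infinitesimal character, such that $\pi_{U,\psi}$ is not Hausdorff.
\end{theorem}

Our construction does not produce an irreducible $\pi$, and we do not know whether an irreducible example exists.

The method also applies to subgroups that are not unipotent.
Let $\mathbf H\subset\mathbf G$ be any connected algebraic subgroup, put $H=G\cap\mathbf H(\R)$, and let $r(H)$ be the dimension of a maximal split torus of $\mathbf H$.
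Let $\tau$ be a Casselman--Wallach representation of the reductive quotient of $H$, and let $\psi=e^{\ii\ell}$ for a real algebraic homomorphism $\ell:\mathbf H\to\mathbb G_a$.
Write $H_i^{\cS}(H,\cdot)$ for Schwartz homology \cite{CS}.
A weight $\nu$ of a split torus is \emph{irrational} if $\langle\nu,\gamma\rangle\notin\mathbb Q$ for every nonzero cocharacter $\gamma$.

\begin{theorem}\label{T:general}
Let $H$, $\tau$ and $\psi$ be as above.
\begin{enumerate}
\item For every Casselman--Wallach representation $\pi$ of $G$,
\[
 H_i^{\cS}(H,\pi\hot\tau\otimes\psi^{-1})=0\qquad\text{for }i>d(\pi)+r(H).
\]
\item Suppose that $\pi=I(\sigma,\nu)$ with $\nu$ irrational, and that the generalized infinitesimal characters of $\tau$ are rational.
Then this homology is zero for $i>0$ and Hausdorff for $i=0$.
\end{enumerate}
\end{theorem}

For flat $\pi$, the bound in (1) is the split rank, as for $p$-adic groups.
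The hypothesis on $\nu$ in (2) removes a countable union of hyperplanes that is independent of $H$.
No finiteness of orbits is assumed, in contrast with the Hausdorffness theorem of \cite{AGKL}.

\subsection*{Conventions}
Maps of Fr\'echet modules are continuous, $\ii=\sqrt{-1}$, and $\Ind$ is unnormalized smooth induction.
A subscript $0$ on a Lie algebra indicates its real form.
A weight, or an infinitesimal character, is \emph{rational} if its parameter lies in the $\mathbb Q$-span of the algebraic characters.
Irrationality is preserved by adding a rational weight and by restricting to a subtorus, and it is an empty condition for the trivial torus.

A Fr\'echet module $E$ is \emph{filtered by} modules $E^{(k)}$ if $E=\varprojlim_kE_k$, where $E_0=0$ and $E_{k+1}\to E_k$ is a surjection of Fr\'echet modules with kernel $E^{(k)}$.
This includes finite filtrations and countable products.

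We use the following known results.
\begin{enumerate}
\item[(F1)] The functor $\pi\mapsto\pi_K$ is an exact equivalence between Casselman--Wallach representations and Harish--Chandra modules, and morphisms have closed images \cite{Cas}, \cite[Chapter~11]{Wa2}.
\item[(F2)] Let $V$ be a Harish--Chandra module.
Each $V/\mathfrak n^kV$ is a finite-dimensional $P$-module, and the map $V\to\Ind_P^G(V/\mathfrak n^kV)$ given by Frobenius reciprocity is injective for large $k$ \cite[Section~4.2]{Wa1}.
\item[(F3)] The map $H_i(\mathfrak n,\pi_K)\to H_i(\mathfrak n,\pi)$ is bijective for all $i$ \cite{HT,LLY,XY}.
\item[(F4)] (Borel's lemma.) Let $Z$ be a closed Nash submanifold of a Nash manifold $Y$, with conormal bundle $\mathcal N^*$, and let $\mathcal E$ be a tempered bundle on $Y$.
Then the quotient of Schwartz spaces $\cS(Y,\mathcal E)/\cS(Y\setminus Z,\mathcal E)$ is filtered, according to the order of vanishing, by the spaces $\cS(Z,\mathcal E\otimes\operatorname{Sym}^j\mathcal N^*)$ \cite[Propositions~8.2--8.3]{CS}.
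\end{enumerate}

\subsection*{Proof outline}
The higher homology of a principal series comes from the unipotent stabilizers of points of $G/P$.
We remove it by inducing from modules that are free over the completed enveloping algebra $\C[N]^*$.
Section~\ref{S:Schwartz} shows that a Schwartz space with a unipotent group action becomes acyclic, with Hausdorff coinvariants, after tensoring with such a module.
The proof is an induction on central subgroups, modelled on \cite[Section~4]{LLY} and \cite[Section~4]{XY}.
It needs no assumption on the orbits, because all homology stays in degree zero and a stratification therefore produces no connecting maps.

In Section~\ref{S:induction}, the Bruhat filtration of \cite{CHM} transfers this result to completed induced representations, whose infinitesimal character components are then flat.
If $H_1(\mathfrak n,\pi_K)=0$, the Casselman--Jacquet module of $\pi$ is free.
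Inducing it back embeds $\pi$ in a flat representation, and the cokernel satisfies the same hypothesis.
Iteration gives Theorem~\ref{T:main} (Section~\ref{S:main}), and Theorem~\ref{T:general} follows in Section~\ref{S:general}.
The use of infinite coresolutions comes from \cite{HT}.
On the algebraic side, resolutions by $\mathcal U(\mathfrak n)$-free modules appear in \cite[Chapter~11]{Wa2}, and a related acyclicity property of Verma-filtered modules is proved in \cite[Section~6.5]{YD}.

In Section~\ref{S:counterexample} we construct two morphisms of representations of $\GL_8(\R)$ whose ratio, on twisted Jacquet modules, has all large half-integers as approximate eigenvalues.
On a product of two such groups this gives a small denominator problem of the kind studied in \cite{GW}, and Theorem~\ref{T:counterexample} follows from the Baire category theorem.

\section{Completion of Schwartz spaces}\label{S:Schwartz}

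\subsection{Strict acyclicity}

\begin{definition}
A Fr\'echet module $E$ over a finite-dimensional Lie algebra $\mathfrak h$ is \emph{strictly acyclic} if $H_i(\mathfrak h,E)=0$ for $i>0$ and $\mathfrak hE$ is closed.
\end{definition}

This property passes to topological direct summands.

\begin{lemma}\label{L:permanence}
Let $E$ be a Fr\'echet $\mathfrak h$-module.
\begin{enumerate}
\item If $E=\varprojlim E_k$ is filtered by strictly acyclic modules, then $E$ is strictly acyclic and $E/\mathfrak hE=\varprojlim E_k/\mathfrak hE_k$.
\item If $0\to E\to J^0\to J^1\to\cdots$ is exact and every $J^p$ is strictly acyclic, then so is $E$.
\item Suppose that $E$ is strictly acyclic for an ideal $\mathfrak h'\subset\mathfrak h$.
Then $E$ is strictly $\mathfrak h$-acyclic if and only if $E/\mathfrak h'E$ is strictly $\mathfrak h/\mathfrak h'$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
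For (1), consider first an extension $0\to E'\to E\to E''\to0$ with strictly acyclic ends.
The long exact sequence gives the vanishing of higher homology and the equality $E'\cap\mathfrak hE=\mathfrak hE'$.
The space $E'+\mathfrak hE$ is closed, being the inverse image of $\mathfrak hE''$.
Hence $E'\oplus(\mathfrak h\otimes E)\to E'+\mathfrak hE$ is an open surjection.
The inverse image of $\mathfrak hE$ under it is the closed subspace $\mathfrak hE'\oplus(\mathfrak h\otimes E)$, so $\mathfrak hE$ is closed.

In general each $E_k$ is therefore strictly acyclic.
The exact complexes $C_\bullet(\mathfrak h,E_k)\to E_k/\mathfrak hE_k\to0$ form an inverse system with surjective transition maps, so their limit is exact.
Thus higher homology vanishes, and $\mathfrak hE$ is the kernel of the continuous surjection $E\to\varprojlim E_k/\mathfrak hE_k$.

For (2), put $E^p=\ker(J^p\to J^{p+1})$.
For $i>0$ we have $H_i(\mathfrak h,E^p)\simeq H_{i+1}(\mathfrak h,E^{p+1})$.
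Homology vanishes above $\dim\mathfrak h$, so all these groups are zero.
Since $H_1(\mathfrak h,E^1)=0$, the space $\mathfrak hE=E\cap\mathfrak hJ^0$ is closed.

For (3), the Hochschild--Serre spectral sequence identifies the two homologies, and $\mathfrak hE$ is the inverse image of $(\mathfrak h/\mathfrak h')(E/\mathfrak h'E)$ under the quotient map.
\end{proof}

\subsection{Schwartz spaces with polynomial phases}

Let $\mathbf B=\mathbf T\ltimes\mathbf R$ be the semidirect product of a split torus and a unipotent group over $\R$.
Put $T=\mathbf T(\R)^\circ$, $R=\mathbf R(\R)$ and $B=TR$.
The torus is needed only for Theorem~\ref{T:general}(2).

Let $\mathbf Y$ be a smooth affine $\mathbf B$-variety over $\R$, not necessarily irreducible.
Put $\cO=\R[\mathbf Y]$ and $Y=\mathbf Y(\R)$, and write $\xi_X$ for the action of $X\in\mathfrak b$ on functions.
A \emph{phase} is a $\mathbf T$-equivariant linear map $p:\mathfrak r_0\to\cO$ such that
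\[
 p_{[X,X']}=\xi_Xp_{X'}-\xi_{X'}p_X.
\]
For $\mu\in\mathfrak t^*$, let $\cS(Y,p,\mu)$ be the Schwartz space $\cS(Y)$ of \cite{AG}, with $X\in\mathfrak r_0$ acting by $\xi_X+\ii p_X$ and $X\in\mathfrak t$ acting by $\xi_X+\mu(X)$.

The group $B$ acts on the polynomial ring $\C[R]$ through $R=B/T$.
For a Fr\'echet $\mathfrak b$-module $E$, put
\[
 E[[R]]=\Hom_\C(\C[R],E),
\]
with the diagonal action and the topology of pointwise convergence.
As a space this is a countable product of copies of $E$, so the construction preserves exact sequences and filtrations.

\begin{proposition}\label{P:Schwartz}
If $\mu$ is irrational, then $\cS(Y,p,\mu)[[R]]$ is strictly $\mathfrak b$-acyclic.
\end{proposition}

We repeatedly use the fact that a nonzero rational $\mathbf B$-module over $\R$ contains a $\mathbf B$-eigenvector.
For $g\in\cO$, write $Y_g=\{g\neq0\}$.

\begin{lemma}\label{L:localization}
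Suppose that $\mathbf Y$ is irreducible, and let $g\in\cO$ be a nonzero $\mathbf B$-eigenfunction.
Then $\cS(Y,p,\mu)/\cS(Y_g,p,\mu)$ has a finite filtration, each of whose quotients is filtered by modules $\cS(Y',p|_{\mathbf Y'},\mu+\beta)$.
Here $\mathbf Y'$ is a smooth affine $\mathbf B$-variety with $\dim\mathbf Y'<\dim\mathbf Y$, and $\beta$ is rational.
\end{lemma}

\begin{proof}
Let $\mathbf Z$ be a nonempty reduced closed $\mathbf B$-stable subscheme of $\{g=0\}$.
Every nonempty $\mathbf B$-stable open subset of $\mathbf Z$ contains a nonempty affine one: invert an eigenvector in the ideal of its complement.
We can therefore choose a smooth irreducible affine $\mathbf B$-stable open subset $\mathbf Y'\subset\mathbf Z$.

The conormal module of $\mathbf Y'$ contains an eigenvector, which vanishes nowhere after shrinking $\mathbf Y'$.
Repeat this with the quotient bundle.
After finitely many steps, the conormal bundle has a finite filtration by line bundles that are generated by eigenvectors, and so do all its symmetric powers.

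Put $\mathbf Z'=\mathbf Z\setminus\mathbf Y'$.
By (F4), the module $\cS(Y\setminus Z')/\cS(Y\setminus Z)$ is filtered by modules of the required form, since multiplication by $p_X$ acts on each graded piece through its restriction to $Y'$.
Noetherian induction on $\mathbf Z$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Schwartz}]
We use induction on $\dim B$ and, for fixed $B$, on $\dim\mathbf Y$.
There is nothing to prove if $B=1$.
The components of $\mathbf Y$ are disjoint and $\mathbf B$-stable, so we may assume that $\mathbf Y$ is irreducible.
By Lemmas~\ref{L:localization} and~\ref{L:permanence}(1), we may replace $\mathbf Y$ by $\mathbf Y_g$ for any nonzero eigenfunction $g$.
Put $E=\cS(Y,p,\mu)$.

Suppose first that $R\neq1$.
Choose a nonzero central element $Z\in\mathfrak r_0$ that is a $T$-eigenvector, and let bars denote quotients by $\exp\R Z$.
On $\C[R]$ the operator $Z$ is surjective and locally nilpotent, with kernel $\C[\bar R]$.
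In each of the next three cases we apply Lemma~\ref{L:permanence}(3) to the ideal $\C Z$.

\emph{Case 1: $\xi_Z=0$ and $p_Z=0$.}
Then $Z$ is injective on $E[[R]]$, and its image is the kernel of the restriction map onto $E[[\bar R]]$.
The induction hypothesis for $\bar B$ applies.

\emph{Case 2: $\xi_Z=0$ and $p_Z\neq0$.}
Since $\xi_Xp_Z=\xi_Zp_X=0$ for $X\in\mathfrak r_0$, the function $p_Z$ is an eigenfunction, and we may assume that it is invertible.
On $E[[R]]$ the element $Z$ acts as $\ii p_Z$ plus a commuting operator obtained by transposing a locally nilpotent one.
A geometric series inverts this sum, so all homology vanishes.

\emph{Case 3: $\xi_Z\neq0$.}
The $\mathbf B$-stable space $\xi_Z\cO$ contains a nonzero eigenfunction $g=\xi_Zs_0$, where we may take $s_0$ to be a $T$-eigenvector.
Invert $g$ and put $s=s_0/g$.
Then $\xi_Zs=1$, so $\cO=\bar\cO[s]$ with $\bar\cO=\ker\xi_Z$.
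Thus $\mathbf Y=\bar{\mathbf Y}\times\mathbb A^1$ for a smooth affine $\bar{\mathbf B}$-variety $\bar{\mathbf Y}$, and $\xi_Z=\partial_s$.

Choose a $T$-invariant $u\in\cO$ with $\xi_Zu=p_Z$.
Multiplication by $e^{\ii u}$ is an automorphism of $\cS(Y)$ that replaces $p_X$ by $p_X-\xi_Xu$.
We may therefore assume that $p_Z=0$.
For $X\in\mathfrak r_0$, both $p_X$ and $\xi_Xs$ are then killed by $\xi_Z$.
It follows that $Z=\partial_s$ is injective on $E$, and that integration in $s$ identifies its cokernel with $\cS(\bar Y,p,\mu+\beta)$ for a rational $\beta$.

The kernels of the powers of $Z$ in $\C[R]$ filter $E[[R]]$ by twists of $\Hom(\C[\bar R],E)$ by rational weights.
On each of these, $Z$ is injective with cokernel of the form $\cS(\bar Y,p,\mu+\beta')[[\bar R]]$.
The induction hypothesis and Lemma~\ref{L:permanence} give the assertion.

It remains to treat $R=1$ and $T\neq1$.
If $\mathbf T$ acts trivially on $\mathbf Y$, then $\mathfrak t$ acts by the nonzero character $\mu$, and all homology vanishes.
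Otherwise, invert an eigenfunction $g$ of weight $\beta\neq0$, and choose a cocharacter $\gamma$ with $\langle\beta,\gamma\rangle\neq0$.
The variety $\mathbf Y'=\{g^2=1\}$ is smooth and stable under $\mathbf T'=(\ker\beta)^\circ$.
The map $(x,y)\mapsto\gamma(x)y$ is a Nash diffeomorphism $\R_{>0}\times Y'\to Y$, in which $\gamma\in\mathfrak t$ acts by $-x\partial_x+\langle\mu,\gamma\rangle$.
This operator is injective on $E$, and a Mellin integral in $x$ identifies its cokernel with $\cS(Y',0,\mu|_{\mathfrak t'})$.
We conclude by induction.
\end{proof}

\section{Completed induction}\label{S:induction}

Call a $P$-module $W$ \emph{cofree} if it is a union of finite-dimensional smooth $P$-modules and $W\simeq\C[N]^m$ as an $N$-module, for some finite $m$.
The subspace $W_k$ killed by $\mathfrak n^k$ is then a finite-dimensional $P$-module.
Put
\[
 \cJ(W)=\varprojlim_k\Ind_P^G(W_k^*).
\]
For a finite-dimensional $P$-module $F$, the module $W_F=\C[P/MA]\otimes F^*$ is cofree and contains $F^*$.
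Hence there is a surjection
\begin{equation}\label{Eq:cover}
 \cJ(W_F)\longrightarrow\Ind_P^GF.
\end{equation}

\begin{proposition}\label{P:induced}
Let $U\subset N$ be a unipotent subgroup with a unitary character $\psi$.
\begin{enumerate}
\item For every cofree $W$, the module $\cJ(W)\otimes\psi^{-1}$ is strictly $\mathfrak u$-acyclic.
\item Let $T\subset A$ be the identity component of an algebraic subtorus that normalizes $U$ and fixes $\psi$.
Let $F=\sigma\otimes e^{\nu+\rho}$ with $\nu$ irrational, and let $\mu\in\mathfrak t^*$ be rational.
Then $\cJ(W_F)\otimes\psi^{-1}\otimes e^\mu$ is strictly $(\mathfrak t\ltimes\mathfrak u)$-acyclic.
\end{enumerate}
\end{proposition}

We need two standard facts about unipotent groups $R\subset R'$ that are stable under a split torus $T$.
First, $R\backslash R'$ is an affine space, and $R'\to R\backslash R'$ has a $T$-equivariant polynomial section.
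This follows by using ordered exponential coordinates for a weak Malcev basis of $T$-eigenvectors \cite[Sections~1.1--1.2]{CG}.
Second, $\cS(R\times Y)$ is strictly $\mathfrak r$-acyclic for the translation action on $R$, and integration identifies its coinvariants with $\cS(Y)$.
This is the Poincar\'e lemma for Schwartz forms on $R\simeq\R^n$.

\begin{proof}[Proof of Proposition~\ref{P:induced}]
We prove both parts at once, taking $T=1$ in (1) and $W=W_F$ in (2).
Twists by rational weights of $T$ do not affect the argument, and we omit them.

The $N$-orbits on $G/P$ are the $A$-stable cells $C_w=N/R_w$, where $R_w=N\cap wNw^{-1}$.
Let $F'$ be a finite-dimensional $P$-module.
By (F4), $\Ind_P^GF'$ has a finite filtration indexed by the cells, whose quotients are filtered by the spaces $\cS(C_w,F'\otimes\operatorname{Sym}^j\mathcal N_w^*)$.
All these spaces are exact functors of $F'$.
Taking the limit over $F'=W_k^*$ therefore gives corresponding filtrations of $\cJ(W)$.
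The fibre of $\operatorname{Sym}^j\mathcal N_w^*$ is an algebraic $AR_w$-module, so it is filtered by algebraic characters of $A$.
By Lemma~\ref{L:permanence}(1), it suffices to treat
\[
 \varprojlim_k\cS\bigl(N/R,\,N\times^R({}^wW_k)^*\bigr)\otimes\psi^{-1},
 \qquad R=R_w.
\]
The limit may equally be taken over all finite-dimensional $TR$-submodules of ${}^wW$.

Apply the first fact to $R\subset wNw^{-1}$.
It shows that the $TR$-module ${}^wW$ is a countable direct sum of modules $\C[R]\otimes e^{-\eta}$.
Each $\eta$ is irrational, because in (2) it differs from $(w\nu)|_{\mathfrak t}$ by a rational weight.
We are thus reduced to the module
\[
 \mathcal I=\varprojlim_k\cS\bigl(N/R,\,N\times^R\C[R]_k^*\bigr)\otimes e^\eta\otimes\psi^{-1},
\]
where $\C[R]_k$ is the subspace killed by $\mathfrak r^k$.

Let $T\ltimes(U\times R)$ act on $N$ by conjugation, left translation and right translation, and consider
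\[
 \mathcal E=\cS(N)[[R]]\otimes e^\eta\otimes\psi^{-1}.
\]
We take its homology in the two possible orders.

For a finite-dimensional algebraic $R$-module $F'$, a polynomial change of frame over $N\simeq N/R\times R$ removes the action of $R$ on $F'$.
By the second fact, $\cS(N)\otimes F'$ is strictly $\mathfrak r$-acyclic.
The integral $f\mapsto\int_Rr\cdot f(nr)\,dr$ identifies its coinvariants with $\cS(N/R,N\times^RF')$.
Lemma~\ref{L:permanence}(1) now shows that $\mathcal E$ is strictly $\mathfrak r$-acyclic, with coinvariants $\mathcal I$.

Next, put $Y=U\backslash N$ and choose a $T$-equivariant polynomial section $c:Y\to N$.
Write $\psi=e^{\ii\ell}$, where $\ell:U\to\R$ is a $T$-invariant polynomial homomorphism.
Multiplication by $\psi$ preserves $\cS(U\times Y)$, so $\cS(N)\otimes\psi^{-1}$ is strictly $\mathfrak u$-acyclic, with coinvariants $\cS(Y)$.
The group $R$ acts on these coinvariants by translation, twisted by the value of $\psi^{-1}$ at the polynomial cocycle $c(y)\,r\,c(yr)^{-1}$.
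Differentiating the cocycle gives a phase $p$.
Hence $\mathcal E$ is strictly $\mathfrak u$-acyclic, with coinvariants $\cS(Y,p,\eta)[[R]]$.

The last module is strictly $(\mathfrak t\ltimes\mathfrak r)$-acyclic by Proposition~\ref{P:Schwartz}.
Two applications of Lemma~\ref{L:permanence}(3) show that $\mathcal I$ is strictly $(\mathfrak t\ltimes\mathfrak u)$-acyclic.
\end{proof}

For a finite set $\Xi$ of infinitesimal characters, let a subscript $\Xi$ denote the corresponding primary summand of a Casselman--Wallach representation.
Put $\cJ(W)_\Xi=\varprojlim_k(\Ind_P^GW_k^*)_\Xi$, a topological direct summand of $\cJ(W)$.

\begin{corollary}\label{C:components}
For every cofree $W$ and finite $\Xi$, the space $\cJ(W)_\Xi$ is a flat Casselman--Wallach representation.
\end{corollary}

\begin{proof}
The module $(W_{k+1}/W_k)^*$ is a quotient of $\mathfrak n^{\otimes k}\otimes W_1^*$.
Its $\mathfrak a$-weights therefore leave every finite set as $k\to\infty$.
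Only finitely many $\nu$ occur in principal series $I(\sigma,\nu)$ with infinitesimal character in $\Xi$.
Hence the inverse system defining $\cJ(W)_\Xi$ is eventually constant.
Every unipotent subgroup is $G$-conjugate to a subgroup of $N$, so flatness follows from Proposition~\ref{P:induced}(1).
\end{proof}

\section{Proof of the flatness criterion}\label{S:main}

\subsection{Resolutions and coresolutions}

For $V=\pi_K$, let $W(V)=\bigcup_k(V/\mathfrak n^kV)^*$ be the dual Casselman--Jacquet module.
It is a $P$-module, and $W(V)_k^*=V/\mathfrak n^kV$.

\begin{lemma}\label{L:cofree}
If $H_1(\mathfrak n,V)=0$, then $W(V)$ is cofree.
\end{lemma}

\begin{proof}
Put $W=W(V)$.
If $\lambda\in V^*$ and $\mathfrak n\lambda\subset W$, then $\lambda\in W$.
Thus $(V^*/W)^{\mathfrak n}=0$, and $H^1(\mathfrak n,W)$ embeds in $H^1(\mathfrak n,V^*)=H_1(\mathfrak n,V)^*=0$.

A linear projection $W\to W^N$ gives, by taking matrix coefficients, an $N$-map $W\to\C[N]\otimes W^N$ that is bijective on invariants.
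Its kernel has no invariants, and neither does its cokernel, since $H^1(\mathfrak n,W)=0$.
Both are locally nilpotent $\mathfrak n$-modules, so both are zero.
Finally, $W^N=(V/\mathfrak nV)^*$ is finite-dimensional.
\end{proof}

\begin{proposition}\label{P:flat}
If $H_1(\mathfrak n,\pi_K)=0$, then $\pi$ is flat.
\end{proposition}

\begin{proof}
Put $V=\pi_K$, and let $\Xi$ be the set of generalized infinitesimal characters of $\pi$.
The representation $J=\cJ(W(V))_\Xi$ is flat by Lemma~\ref{L:cofree} and Corollary~\ref{C:components}.
By (F1) and (F2), the compatible maps $V\to\Ind_P^G(V/\mathfrak n^kV)$ give a closed embedding $\pi\to J$.
Let $\pi'$ be its cokernel, and consider the exact sequence
\[
 H_1(\mathfrak n,J_K)\longrightarrow H_1(\mathfrak n,\pi'_K)
 \longrightarrow V/\mathfrak nV\longrightarrow J_K/\mathfrak nJ_K.
\]
The first term is zero by flatness and (F3).
The last map is injective: projecting $J$ to $\Ind_P^G(V/\mathfrak nV)$ and evaluating at the identity gives a left inverse.
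Hence $H_1(\mathfrak n,\pi'_K)=0$, and the construction can be repeated with $\pi'$.

We obtain an exact sequence $0\to\pi\to J^0\to J^1\to\cdots$ with all $J^p$ flat.
Apply Lemma~\ref{L:permanence}(2) to each pair $(U,\psi)$.
\end{proof}

\begin{lemma}\label{L:enough}
Every Casselman--Wallach representation is a quotient of a flat one.
\end{lemma}

\begin{proof}
Apply (F2) to the contragredient of $\pi_K$ and dualize.
By (F1), this gives a surjection $\Ind_P^GF\to\pi$ with $F$ finite-dimensional.
Compose it with \eqref{Eq:cover}, and restrict to $\cJ(W_F)_\Xi$, where $\Xi$ is the set of generalized infinitesimal characters of $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:derived}]
Assume (1).
By Lemma~\ref{L:enough}, there is an exact sequence as in (3) with $\pi_0,\ldots,\pi_{d-1}$ flat.
By (F3), the Harish--Chandra modules of these terms have no higher $\mathfrak n$-homology.
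Thus $H_1(\mathfrak n,(\pi_d)_K)\simeq H_{d+1}(\mathfrak n,\pi_K)=0$, and $\pi_d$ is flat by Proposition~\ref{P:flat}.
This proves (3).

Assume (3).
The total complex of $C_\bullet(\mathfrak u,\pi_\bullet\otimes\psi^{-1})$ maps by continuous quasi-isomorphisms to both $C_\bullet(\mathfrak u,\pi\otimes\psi^{-1})$ and $(\pi_\bullet)_{U,\psi}$.
A continuous quasi-isomorphism $C\to D$ of Fr\'echet complexes induces homeomorphisms on homology.
Indeed, the surjection $Z_i(C)\oplus D_{i+1}\to Z_i(D)$ onto the cycles is open.
This proves Corollary~\ref{C:derived}.
It also proves (2), because $(\pi_\bullet)_{U,\psi}$ vanishes above degree $d$ and its top homology is a subspace of $(\pi_d)_{U,\psi}$.

Finally, (2) implies (1) by taking $(U,\psi)=(N,1)$ and using (F3).
\end{proof}

\begin{remark}\label{R:comparison}
The comparison theorem of \cite{XY} for a parabolic subgroup $Q=LU\supset P$ can be recovered as follows.
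Let $\pi$ be flat and $V=\pi_K$.
By Lemma~\ref{L:cofree}, the $\mathfrak n$-adic completion of $V$ has no higher $\mathfrak u$-homology.
Completion is exact on finitely generated $\mathcal U(\mathfrak n)$-modules.
So for $i>0$ the Harish--Chandra module $H_i(\mathfrak u,V)$ has zero completion, and it vanishes by (F2) for $L$.

Next embed $V/\mathfrak uV$ in a representation induced from $P\cap L$.
The resulting map on $V$ extends continuously to $\pi$, by Frobenius reciprocity and (F1).
Hence $V/\mathfrak uV$ embeds densely in the Fr\'echet representation $\pi/\mathfrak u\pi$, which is therefore its globalization.
A flat resolution and (F1) for $L$ now give $H_i(\mathfrak u,\pi_K)^\infty\simeq H_i(\mathfrak u,\pi)$ for every $\pi$.
\end{remark}

\subsection{Principal series as direct summands}

The next argument is the one that proves projectivity of dominant Verma modules \cite[Section~3.8]{Hum}.

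\begin{lemma}\label{L:summand}
Put $F=\sigma\otimes e^{\nu+\rho}$.
Then $I(\sigma,\nu)$ is a direct summand of $\cJ(W_F)$ in each of the following cases:
\begin{enumerate}
\item $(\sigma,\nu)$ is as in Corollary~\ref{C:examples}(1);
\item its infinitesimal character is as in Corollary~\ref{C:examples}(2);
\item $\nu$ is irrational.
\end{enumerate}
\end{lemma}

\begin{proof}
The infinitesimal character of $I(\sigma,\nu)$ has parameter $\Lambda=(\lambda_\sigma+\rho_M,\nu)$, where $\lambda_\sigma$ is the highest weight of $\sigma$.
The kernel of \eqref{Eq:cover} is filtered by representations $I(\sigma',\nu+\beta)$, where $\sigma'\otimes e^\beta$ occurs in $\sigma\otimes\mathfrak n^{\otimes k}$ for some $k\geq1$.
Let $\Lambda'=(\lambda_{\sigma'}+\rho_M,\nu+\beta)$.
It suffices to show that $\Lambda'$ is not Weyl conjugate to $\Lambda$.
We use a rational inner product on the characters that is invariant under the Weyl group and complex conjugation.

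In case (1) we have $\lambda_\sigma=0$ and $\langle\operatorname{Re}\nu,\beta\rangle\geq0$, while $\lambda_{\sigma'}$ is dominant and $\beta\neq0$.
Hence $\|\operatorname{Re}\Lambda'\|>\|\operatorname{Re}\Lambda\|$.

In case (2), note that $\Lambda'-\Lambda$ is a nonzero element of the root lattice.
If $\Lambda'=w\Lambda$, then $w$ is a product of reflections in integral roots \cite[Section~3.4]{Hum}.
All these reflections fix $\Lambda$, a contradiction.

In case (3), the equality $\langle\Lambda',\Lambda'\rangle=\langle\Lambda,\Lambda\rangle$ would give $\langle\nu,\beta\rangle\in\mathbb Q$, which is excluded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:examples}]
Part (1) follows from Lemma~\ref{L:summand} and Proposition~\ref{P:induced}(1).
For (2), the same results show that every principal series with infinitesimal character $\Lambda$ is flat.
By Lemma~\ref{L:permanence}(1), so is $(\Ind_P^GF)_{\{\Lambda\}}$ for every finite-dimensional $P$-module $F$.
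By (F2), any representation with generalized infinitesimal character $\Lambda$ has a coresolution by such modules.
Apply Lemma~\ref{L:permanence}(2).
\end{proof}

\section{Arbitrary algebraic subgroups}\label{S:general}

We recall two facts from \cite[Section~7]{CS}.
First, $H_\bullet^{\cS}(H,E)$ is the homology of the bounded complex $(\bigwedge^\bullet(\mathfrak h/\mathfrak k_H)\otimes E)^{K_H}$, where $K_H$ is a maximal compact subgroup.
Second, Schwartz homology satisfies Shapiro's lemma.
Both statements hold topologically.

\begin{proof}[Proof of Theorem~\ref{T:general}]
Let $P_H=M_HA_HN_H$ be the inverse image in $H$ of a minimal parabolic subgroup of its reductive quotient.
Then $\dim A_H=r(H)$, and $\psi$ is trivial on $M_HA_H$.
The split solvable group $A_HN_H$ has a fixed point on $G/P$.
After conjugation we may assume that $A_H\subset A$ and $N_H\subset N$.

Repeated use of (F2) gives an exact sequence
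\begin{equation}\label{Eq:tau-resolution}
 0\longrightarrow\tau\longrightarrow\Ind_{P_H}^HF^0\longrightarrow\Ind_{P_H}^HF^1\longrightarrow\cdots
\end{equation}
with each $F^p$ finite-dimensional.
It stays exact after tensoring with the nuclear Fr\'echet space $\pi$.
Shapiro's lemma gives
\begin{equation}\label{Eq:Shapiro}
 H_i^{\cS}\bigl(H,\pi\hot\Ind_{P_H}^HF^p\otimes\psi^{-1}\bigr)
 \simeq H_i\bigl(\mathfrak a_H\ltimes\mathfrak n_H,\pi\otimes F^p\otimes\delta\otimes\psi^{-1}\bigr)^{M_H},
\end{equation}
where $\delta$ is a modular character and has rational weight.
As an $A_HN_H$-module, $F^p$ is filtered by characters of $A_H$.

By Theorem~\ref{T:main} and the Hochschild--Serre spectral sequence, \eqref{Eq:Shapiro} vanishes for $i>d(\pi)+r(H)$.
Dimension shifting along \eqref{Eq:tau-resolution}, as in Lemma~\ref{L:permanence}(2), proves (1).

In (2), Frobenius reciprocity shows that the $\mathfrak a_H$-weights of the module $F^0$ supplied by (F2) are rational.
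The cokernel of $\tau\to\Ind_{P_H}^HF^0$ then again has rational generalized infinitesimal characters.
Inductively, all $F^p$ have rational weights.
By Lemma~\ref{L:summand}(3), Proposition~\ref{P:induced}(2) and Lemma~\ref{L:permanence}(1), the homology \eqref{Eq:Shapiro} is zero for $i>0$ and Hausdorff for $i=0$.
The proof of Lemma~\ref{L:permanence}(2) transfers both properties to $\tau$.
\end{proof}

\section{A non-Hausdorff twisted Jacquet module}\label{S:counterexample}

Until the last step of this section, $U$ is the unipotent radical of type $(1,1,1,3,2)$ in $\GL_8(\R)$, and
\[
 \psi(u)=\exp\ii(u_{12}+u_{23}+u_{34}+u_{57}+u_{68}).
\]
We write $\equiv$ for equality in a twisted Jacquet module.
A functional is \emph{equivariant} if it is continuous and transforms by $\psi$ under the unipotent group in question.
Fix
\[
 (\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(\ii,\ 2\ii,\ 3+3\ii,\ 3+4\ii).
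\]

Let $\eta_1,\eta_2$ be the spherical unitary principal series of $\SL_2(\R)$ with parameters $\lambda_1-\lambda_2$ and $\lambda_3-\lambda_4$.
Let $\SL_2(\R)$ act diagonally on $\eta=\eta_1\hot\eta_2\simeq C^\infty(\mathbb{RP}^1\times\mathbb{RP}^1)$ and on its Hilbert completion $\mathcal H$.
For the standard basis $e,h,f$ of $\mathfrak{sl}_2$, consider the operator on pairs of vectors
\[
 t=\begin{pmatrix}(h-1)/2&e\\ f&-(h+1)/2\end{pmatrix}.
\]
We realize $t$ as the ratio of two intertwining operators on twisted Jacquet modules.

\begin{proposition}\label{P:pencil}
There are Casselman--Wallach representations $I,\Pi$ of $\GL_8(\R)$ with the same infinitesimal character, morphisms $\Phi,\Psi:I\to\Pi$, and continuous linear maps $s:\eta^2\to I$ and $\Theta:I\to\mathcal H^2$, with the following properties.
\begin{enumerate}
\item For $z\in\eta^2$, one has $\Theta s(z)=z$, and $\Phi s(z)\equiv\Psi s(tz)$ in $\Pi_{U,\psi}$.
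\item Let $\ell$ be a bounded functional on $\mathcal H^2$ such that $\ell(tz)=\kappa\ell(z)$ for all pairs $z$ of $\SL_2(\R)$-smooth vectors.
Then there is an equivariant functional $\Lambda$ on $\Pi$ with $\Lambda\Psi=\ell\Theta$ and $\Lambda\Phi=\kappa\,\ell\Theta$.
\end{enumerate}
\end{proposition}

The proof is given in Subsection~\ref{S:pencil}.
We first deduce Theorem~\ref{T:counterexample}.

\subsection{Small denominators}

\begin{lemma}\label{L:spectrum}
Let $k\geq5$ be an integer and $\kappa=k-\frac12$.
There are a pair $z_\kappa$ of functions of class $C^{k-3}$ and a functional $\ell_\kappa$ as in Proposition~\ref{P:pencil}(2), such that $tz_\kappa=\kappa z_\kappa$ and $\ell_\kappa(z_\kappa)=1$.
\end{lemma}

\begin{proof}
Matrix multiplication gives $t^2=\mathcal C$, where $\mathcal C=\frac14h^2+\frac12(ef+fe)+\frac14$ is the Casimir operator.
Realize $\eta_j$ on even functions on $\R^2\setminus\{0\}=\C^\times$ that are homogeneous of degree $\nu_j\in-1+\ii\R$.
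For $\operatorname{Im}(\bar xy)>0$ put
\[
 v(x,y)=\operatorname{Im}(\bar xy)^{k+(\nu_1+\nu_2)/2}\,(xy)^{-k}\,(y/x)^{(\nu_2-\nu_1)/2},
\]
and extend $v$ to be even in each variable.
It has the required homogeneity and is of class $C^{k-2}$.
The first factor is $\SL_2(\R)$-invariant, and the rest is holomorphic of total degree $-2k$.
So $v$ has rotation weight $-2k$ and is killed by the raising operator $x\partial_{\bar x}+y\partial_{\bar y}$.
Hence $\mathcal Cv=\kappa^2v$.

Let $\varepsilon_1,\varepsilon_2$ be the standard basis of $\C^2$, and put
\[
 z_a=(t+\kappa)(\varepsilon_a\otimes v),\qquad
 \ell_a(z)=\bigl\langle(t+\kappa)z,\varepsilon_a\otimes v\bigr\rangle
 \qquad(a=1,2).
\]
Integration by parts shows that $\ell_a$ is bounded.
Since $\mathcal C$ is symmetric, we have $tz_a=\kappa z_a$ and $\ell_at=\kappa\ell_a$.
The diagonal entries of $t$ sum to $-1$, so
\[
 \ell_1(z_1)+\ell_2(z_2)=2\kappa(2\kappa-1)\|v\|^2\neq0.
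\]
Choose $a$ with $\ell_a(z_a)\neq0$ and normalize.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counterexample} (assuming Proposition~\ref{P:pencil})]
For $\alpha>0$, consider the morphism of representations of $\GL_8(\R)^2$
\[
 D_\alpha=\Phi\otimes\Psi-\alpha\,\Psi\otimes\Phi:I\hot I\longrightarrow\Pi\hot\Pi,
\]
and let $\pi_\alpha$ be its cokernel.
Let $\mathcal K$ be the kernel of $\Pi\hot\Pi\to(\Pi\hot\Pi)_{U\times U,\psi\otimes\psi}$.
The twisted Jacquet module of $\pi_\alpha$ is Hausdorff if and only if $\mathcal Z_\alpha=\operatorname{im}D_\alpha+\mathcal K$ is closed.
We show that this happens only for a meagre set of $\alpha$.

Let $p$ be the projective tensor square of the seminorm $\|\Theta(\cdot)\|$.
Choose continuous seminorms $q_1\leq q_2\leq\cdots$ on $\Pi\hot\Pi$ such that every continuous seminorm is at most some $q_m$.
The space $\mathcal K$ is a continuous image of a Fr\'echet space.
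If $\mathcal Z_\alpha$ is closed, the open mapping theorem therefore gives an $m$ with
\begin{equation}\label{Eq:open}
 \inf\{p(x):y-D_\alpha x\in\mathcal K\}\leq q_m(y)\qquad(y\in\mathcal Z_\alpha).
\end{equation}
Let $S_m$ be the set of $\alpha\in(0,\infty)\setminus\mathbb Q$ for which \eqref{Eq:open} holds.

Take $\alpha\in S_m$, half-integers $\kappa,\kappa'$ as in Lemma~\ref{L:spectrum}, and $z,z'\in\eta^2$.
By Proposition~\ref{P:pencil}(1), the vector
\[
 y=(\Psi s\otimes\Psi s)(tz\otimes z'-\alpha\,z\otimes tz')
\]
lies in $\mathcal Z_\alpha$.
Let $\Lambda,\Lambda'$ be the functionals attached to $\ell_\kappa,\ell_{\kappa'}$ by Proposition~\ref{P:pencil}(2).
Their tensor product kills $\mathcal K$, and
\begin{align*}
 (\Lambda\otimes\Lambda')D_\alpha&=(\kappa-\alpha\kappa')\,\ell_\kappa\Theta\otimes\ell_{\kappa'}\Theta,\\
 (\Lambda\otimes\Lambda')(y)&=(\kappa-\alpha\kappa')\,\ell_\kappa(z)\ell_{\kappa'}(z').
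\end{align*}
Since $\kappa\neq\alpha\kappa'$, the inequality \eqref{Eq:open} gives
\begin{equation}\label{Eq:lower}
 |\ell_\kappa(z)\ell_{\kappa'}(z')|\leq\|\ell_\kappa\|\,\|\ell_{\kappa'}\|\,q_m(y).
\end{equation}

By continuity there are $n$ and $C$, depending only on $m$, with $q_m(\Psi sz\otimes\Psi sz')\leq C\|z\|_{C^n}\|z'\|_{C^n}$.
For $\kappa,\kappa'>n+4$, let $z\to z_\kappa$ and $z'\to z_{\kappa'}$ in the $C^{n+1}$ norm.
Then \eqref{Eq:lower} yields
\[
 1\leq C(m,\kappa,\kappa')\,|\kappa-\alpha\kappa'|\qquad(\alpha\in S_m).
\]
Thus $S_m$ misses a neighbourhood of every ratio $\kappa/\kappa'$ with $\kappa,\kappa'>n+4$.
These ratios are dense in $(0,\infty)$, so $S_m$ is nowhere dense.
By Baire's theorem we can fix $\alpha$ for which $(\pi_\alpha)_{U\times U,\psi\otimes\psi}$ is not Hausdorff.

It remains to pass to $\GL_{16}(\R)$.
The group $U'=(U\times U)\ltimes\operatorname{Mat}_8(\R)$ is the unipotent radical in the theorem.
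Extend $\psi\otimes\psi$ trivially to a character $\psi'$ of $U'$.
Let $\pi$ be induced from the lower parabolic subgroup of type $(8,8)$ by $\pi_\alpha$, twisted by $|\det|^\zeta$ on the first factor.
For $\zeta$ outside a discrete set, the integral over $\operatorname{Mat}_8(\R)$ continues analytically to a continuous map $\pi\to\pi_\alpha$ \cite{VW}, \cite[Section~10.1]{Wa2}.
This map is $U'$-equivariant.

Choose $\phi\in C_c^\infty(\operatorname{Mat}_8(\R))$ of integral one, and send $v\in\pi_\alpha$ to the section $\phi v$ on the open cell.
If $\phi'$ has integral zero, then it is a sum of derivatives and $\phi'v\equiv0$.
Since $U\times U$ preserves the measure, $v\mapsto\phi v$ descends to the twisted Jacquet modules.
The integral is a left inverse.
So a non-Hausdorff space injects continuously into $\pi_{U',\psi'}$, which is therefore not Hausdorff.
\end{proof}

\subsection{A divergence operator and a regularized integral}

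Let $L=\GL_4(\R)^2\subset\GL_8(\R)$, with elements $l=(a,b)$, and let $\bar Q$ be the lower parabolic subgroup with Levi factor $L$.
Put $Y=\operatorname{Mat}_4(\R)$ and $n(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$.
For a representation $E$ of $\bar Q$, let $I(E)$ be the space of smooth functions $f$ on $\GL_8(\R)$ with $f(g\bar q)=\bar q^{-1}f(g)$.
We regard its elements as functions on $Y$ by $f(y)=f(n(y))$.
Then $n(Y)$ acts by translations, $(l\cdot f)(y)=lf(a^{-1}yb)$, and $C_c^\infty(Y)\otimes E\subset I(E)$.

Let $\tau$ and $\sigma$ be the principal series of $\GL_4(\R)$ obtained by normalized induction from the lower Borel subgroup, with characters $|\cdot|^{\lambda_j-3}$ and $|\cdot|^{\lambda_j+2}$ respectively.
Put $E=\tau\hot\sigma$ and $I=I(E)$.
Then $I$ is the normalized principal series with exponents
\begin{equation}\label{Eq:exponents}
 (\lambda_1-1,\ldots,\lambda_4-1,\ \lambda_1,\ldots,\lambda_4).
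\end{equation}

Write elements of $\C^4\otimes\tau$ as columns $w=(w_k)$, and elements of $(\C^4)^*\otimes\sigma$ as rows $x=(x_k)$.
With $e_{kl}$ denoting the matrix units of $\mathfrak{gl}_4$, define $\GL_4(\R)$-equivariant operators by
\[
 (\Omega w)_k=\sum_le_{lk}w_l,\qquad(\Omega x)_k=\sum_le_{kl}x_l.
\]
The two tensor products are filtered by principal series $\tau_j$ and $\sigma_j$, $1\leq j\leq4$, in which the $j$-th inducing character is multiplied by the identity character of $\R^\times$ and by its inverse, respectively.
Up to a factor and a constant, $\Omega$ is the Casimir operator of the tensor product.
It therefore acts on the four pieces by four distinct scalars, so
\[
 \C^4\otimes\tau=\bigoplus_j\tau_j,\qquad(\C^4)^*\otimes\sigma=\bigoplus_j\sigma_j.
\]
Let $\omega_j$ be its eigenvalue on $\sigma_j$.
Put $E_j=\tau_j\hot\sigma_j\subset Y_\C\otimes E$.
An element $v\in I(E_j)$ has matrix entries $v_{kl}:Y\to E$.

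\begin{lemma}\label{L:divergence}
The formula $\Div v=\sum_{k,l}\partial v_{kl}/\partial y_{kl}$ defines a morphism $I(E_j)\to I$.
\end{lemma}

\begin{proof}
We use the Casimir construction of invariant operators, as in \cite{CaS}.
The infinitesimal character of $I(E_j)$ is obtained from \eqref{Eq:exponents} by interchanging $\lambda_j-1$ and $\lambda_j$.
Hence the Casimir element $C$ of $\mathfrak{gl}_8$ acts on $I(E_j)$ and $I$ by the same scalar $c$.

Let $X_{kl}$ be the standard basis of the Lie algebra of $n(Y)$, and let $\bar X_{kl}$ be the dual basis of the opposite nilradical.
Make $E_j\oplus E$ a $\bar Q$-module by letting $\bar X_{kl}$ send $(v,v')$ to $(0,v_{kl})$.
On $I(E_j\oplus E)$, the operator $C-c$ kills the submodule $I$ and induces zero on the quotient $I(E_j)$.
It therefore gives a morphism $I(E_j)\to I$.

To compute it, write $C=C_L+2\sum X_{kl}\bar X_{kl}$ with $C_L$ central in $\mathcal U(\mathfrak l)$, and let $C$ act by right differentiation.
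The term $C_L$ acts pointwise by $c$ on both summands.
On $n(Y)$ the remaining term is $-2\Div$.
\end{proof}

Put $I_m=I(E\otimes\det(b)^{-m})$.
If $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$ is written as $n(y)\,l\,\bar n$ with $\bar n$ in the unipotent radical of $\bar Q$, then
\[
 b=g_4,\qquad y=g_2g_4^{-1},\qquad a=g_1-g_2g_4^{-1}g_3.
\]
Thus $\det b$, $(\det b)y$, $(\det b)a$ and $(\det b)b^{-1}$ are polynomial in $g$.
Multiplication by the first two gives continuous inclusions of spaces of functions on $Y$,
\[
 I_m\subset I_{m+1},\qquad y_{kl}I_m\subset I_{m+1}.
\]
For $v\in I(E_j)$, the function $g\mapsto(\det b)^2\,a\,v(g)\,b^{-1}$ is smooth on $\GL_8(\R)$.
Its entries show that $v_{kl}\in I_2$.

\begin{lemma}\label{L:integral}
There is a continuous, translation invariant, $\SL_4(\R)^2$-equivariant map $\mathcal A:I_3\to E$ that agrees with $\int_Y$ on $C_c^\infty(Y)\otimes E$.
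On $I_2$ it commutes with the pointwise action of $\mathfrak l$.
For $v\in I(E_j)$,
\begin{equation}\label{Eq:parts}
 \mathcal A(y_{kl}\Div v)=-\mathcal A(v_{kl}).
\end{equation}
\end{lemma}

\begin{proof}
The integral over $Y$ is a standard intertwining integral for the principal series $I_3$.
Its meromorphic continuation is a product of sixteen rank one operators \cite[Section~10.1]{Wa2}.
For $\GL_2(\R)$, such an operator is regular unless the ratio of the two characters is $x\mapsto x^n$ with $n\in\mathbb Z$.
Here the ratios are $|x|^{\lambda_j-\lambda_k-1}x^3$.
For $j\neq k$ the exponent is not real, and for $j=k$ the ratio is $x^2\operatorname{sgn}(x)$.
So the continuation is regular at $I_3$.
It defines $\mathcal A$, and the properties in the first sentence follow by analytic continuation.

The centre of $\mathfrak l$ acts on $E$ by scalars.
For $X\in\mathfrak{sl}_4^2$, the action of $X$ on $f\in I_2$ differs from its pointwise action by a linear vector field of divergence zero.
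The difference is thus a sum of derivatives of elements of $I_3$, and $\mathcal A$ kills it.
Likewise, $y_{kl}\Div v+v_{kl}$ is a sum of derivatives of elements of $I_3$, which gives \eqref{Eq:parts}.
\end{proof}

\subsection{Construction of the two morphisms}\label{S:pencil}

We have $U=(U_1\times U_2)\ltimes n(Y_0)$.
Here $U_1$ is the upper unitriangular group in the first factor of $L$, the group $U_2$ is the unipotent radical of type $(2,2)$ in the second, and
\[
 Y_0=\{y\in Y:y_{41}=y_{42}=0\}.
\]
The character $\psi$ is trivial on $n(Y_0)$, and the functions $y_{41},y_{42}$ on $Y$ are $U$-invariant.
The space $\tau_{U_1,\psi}$ is Hausdorff by Corollary~\ref{C:examples}(2), and it is one-dimensional by \cite{CHM}.
Fix a nonzero Whittaker functional $\mathcal W$ on $\tau$ and a vector $w_0$ with $\mathcal W(w_0)=1$.

For a row $x$, put $x'=(x_1,x_2)\in\sigma^2$.
The map $x\mapsto x'$ is $U_2$-equivariant.
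Define an operator on $\sigma^2$ by the matrix
\[
 t_0=(e_{kl}+e_{k+2,l+2}+2\delta_{kl})_{1\leq k,l\leq2}.
\]
Up to scalars its entries lie in the diagonal $\mathfrak{gl}_2$, which normalizes $U_2$ and fixes $\psi$.
So $t_0$ acts on $(\sigma_{U_2,\psi})^2$.
Since $\sigma$ has a central character, $t_0=t+c_0$ for a scalar $c_0$, where $t$ acts through the diagonal $\mathfrak{sl}_2$.

\begin{lemma}\label{L:Omega}
\leavevmode
\begin{enumerate}
\item For each $j$ there is a column $w^{(j)}\in\tau_j$ with $\mathcal W(w^{(j)}_4)=1$.
\item For $z\in\sigma^2$ and $x=(0,0,z_1,z_2)$, one has $(\Omega x)'\equiv\ii z$ and $(\Omega^2x)'\equiv\ii\,t_0z$ in $(\sigma_{U_2,\psi})^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $F_m$ be the space of columns supported in the first $m$ places, and let $\varepsilon_k$ be the standard basis of $\C^4$.
We have $\Omega(\varepsilon_k\otimes u)=\sum_l\varepsilon_l\otimes e_{kl}u$ and $\varepsilon_l\otimes e_{kl}u=e_{kl}\cdot(\varepsilon_l\otimes u)-\varepsilon_k\otimes u$.
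If an equivariant functional $\mu$ vanishes on $F_m$, with $m\leq3$, it follows that
\[
 \mu\bigl(\Omega(\varepsilon_k\otimes u)\bigr)=\ii\,\mu(\varepsilon_{k+1}\otimes u)\qquad(k\leq m).
\]
Start with $\mu(w)=\mathcal W(w_4)$.
For $0\leq a\leq3$, the functional $\mu\Omega^a$ vanishes on $F_{3-a}$ and not on $F_{4-a}$.
These four functionals are linearly independent.
Hence $\mu$ is nonzero on each of the four eigenspaces of $\Omega$.

For (2), let $k\leq2$.
We have $e_{k,l+2}u\equiv\ii\delta_{kl}u$ for $l\leq2$ and all $u\in\sigma$, which gives the first congruence.
For the second, with $j,l$ running over $\{1,2\}$,
\begin{align*}
 (\Omega^2x)_k
 &=\sum_{j,l}\bigl(e_{kj}e_{j,l+2}+e_{k,j+2}e_{j+2,l+2}\bigr)z_l\\
 &=\sum_{j,l}\bigl(e_{j,l+2}e_{kj}+e_{k,l+2}+e_{k,j+2}e_{j+2,l+2}\bigr)z_l\\
 &\equiv\ii\sum_l\bigl(e_{kl}+2\delta_{kl}+e_{k+2,l+2}\bigr)z_l.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:pencil}]
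Define $\Pi$ as the cokernel of the morphism
\begin{equation}\label{Eq:relations}
 \bigoplus_{j=1}^4I(E_j)\longrightarrow I^3,\qquad
 I(E_j)\ni v\longmapsto(\Div v,\ \omega_j\Div v,\ \omega_j^2\Div v).
\end{equation}
Let $\iota_0,\iota_1,\iota_2:I\to\Pi$ be the three coordinate maps, and put
\[
 \Phi=-\iota_1-c_0\iota_2,\qquad\Psi=\iota_2.
\]

\emph{Step 1: vectors.}
Choose $\phi\in C_c^\infty(Y)$ of integral one, and define $s_0:\sigma^2\to I$ by
\[
 s_0(z)=\sum_{l=1}^2\frac{\partial\phi}{\partial y_{4l}}\,w_0\otimes z_l.
\]
If $\phi'\in C_c^\infty(Y)$ has zero pushforward to $Y/Y_0$, it is a sum of derivatives along $Y_0$, so $\phi'v\equiv0$ for all $v\in E$.
The group $U_1\times U_2$ preserves the measure on $Y$ and acts trivially on $Y/Y_0$.
Consequently, for any $\phi'\in C_c^\infty(Y)$, the class of $\phi'v$ in $I_{U,\psi}$ depends only on the pushforward of $\phi'$ and on the class of $v$ in $E_{U_1\times U_2,\psi}$.
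In particular, $s_0$ respects the congruences in Lemma~\ref{L:Omega}(2), and
\[
 \Div(\phi\,w^{(j)}\otimes x)\equiv s_0(x')\qquad(x\in\sigma_j).
\]
Decompose an arbitrary row $x$ into eigenvectors of $\Omega$.
By \eqref{Eq:relations},
\[
 \iota_0s_0(x')+\iota_1s_0\bigl((\Omega x)'\bigr)+\iota_2s_0\bigl((\Omega^2x)'\bigr)\equiv0
 \quad\text{in }\Pi_{U,\psi}.
\]
Taking $x=(0,0,z_1,z_2)$ and using Lemma~\ref{L:Omega}(2), we obtain
\begin{equation}\label{Eq:vectors}
 \Phi s_0(z)\equiv\Psi s_0(tz)\qquad(z\in\sigma^2).
\end{equation}

\emph{Step 2: functionals.}
Define a continuous map $\Theta_0:I\to\sigma^2$ by
\[
 (\Theta_0f)_l=-(\mathcal W\otimes1)\mathcal A(y_{4l}f)\qquad(l=1,2).
\]
Then $\Theta_0s_0$ is the identity.
If $\ell$ is a $U_2$-equivariant functional on $\sigma^2$, then $\ell\Theta_0$ is $U$-equivariant, because $y_{41}$ and $y_{42}$ are invariant.

For $v\in I(E_j)$, let $x$ be the row with entries $(\mathcal W\otimes1)\mathcal A(v_{4l})$.
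Lemma~\ref{L:integral} gives
\begin{equation}\label{Eq:moment}
 \Omega x=\omega_jx,\qquad\Theta_0(\Div v)=x'.
\end{equation}
By Lemma~\ref{L:Omega}(2), the equivariant functional $x\mapsto\ell(t_0(\Omega x)')-\ell((\Omega^2x)')$ on rows vanishes when $x'=0$.
It therefore equals $\ell_0(x')$ for an equivariant functional $\ell_0$ on $\sigma^2$.
By \eqref{Eq:moment}, the functional
\[
 (f_0,f_1,f_2)\longmapsto\ell_0(\Theta_0f_0)-\ell(t_0\Theta_0f_1)+\ell(\Theta_0f_2)
\]
kills the image of \eqref{Eq:relations}.
It defines an equivariant functional $\Lambda$ on $\Pi$ with
\begin{equation}\label{Eq:functionals}
 \Lambda\Psi=\ell\,\Theta_0,\qquad\Lambda\Phi=\ell\,t\,\Theta_0.
\end{equation}

\emph{Step 3: passage from $\sigma$ to $\eta$.}
By induction in stages through the lower parabolic subgroup of type $(2,2)$, elements of $\sigma$ are $\eta$-valued functions $f$ on $\operatorname{Mat}_2(\R)$.
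The Iwasawa decomposition and our choice of the $\lambda_j$ give $\|f(y)\|_{\mathcal H}\leq q(f)\det(1+y^{\mathsf T}y)^{-5/2}$ for a continuous seminorm $q$.
Hence the Jacquet integral
\[
 \mathcal Bf=\int_{\operatorname{Mat}_2(\R)}f(y)e^{\ii\operatorname{tr}y}\,dy
\]
converges and defines a continuous map $\sigma\to\mathcal H$.
It transforms by $\psi$ under $U_2$ and commutes with the diagonal $\SL_2(\R)$.
In particular, its values are $\SL_2(\R)$-smooth vectors.

Choose $\chi\in C_c^\infty(\operatorname{Mat}_2(\R))$ with $\int\chi(y)e^{\ii\operatorname{tr}y}\,dy=1$, so that $\mathcal B(\chi u)=u$ for $u\in\eta$.
A test function $\chi'$ for which this integral is zero satisfies $\chi'u\equiv0$ in $\sigma_{U_2,\psi}$.
Conjugation preserves the trace and the measure, so $X(\chi u)\equiv\chi\,Xu$ for $X\in\mathfrak{sl}_2$.

Put $s(z)=s_0(\chi z)$ and $\Theta=\mathcal B\Theta_0$.
Then (1) follows from \eqref{Eq:vectors}, and (2) follows from \eqref{Eq:functionals} applied to $\ell\mathcal B$.
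\end{proof}

\begin{thebibliography}{CWYZ}

\bibitem[AG]{AG}
A.~Aizenbud and D.~Gourevitch, \emph{Schwartz functions on Nash manifolds}, Int. Math. Res. Not. (2008), Art. ID rnm155.

\bibitem[AGKL]{AGKL}
A.~Aizenbud, D.~Gourevitch, B.~Kr\"otz and G.~Liu, \emph{Hausdorffness for Lie algebra homology of Schwartz spaces and applications to the comparison conjecture}, Math. Z. \textbf{283} (2016), 979--992.

\bibitem[AGS]{AGS}
A.~Aizenbud, D.~Gourevitch and S.~Sahi, \emph{Twisted homology for the mirabolic nilradical}, Israel J. Math. \textbf{206} (2015), 39--88.

\bibitem[CaS]{CaS}
A.~\v Cap and V.~Sou\v cek, \emph{Curved Casimir operators and the BGG machinery}, SIGMA \textbf{3} (2007), Paper 111.

\bibitem[Cas]{Cas}
W.~Casselman, \emph{Canonical extensions of Harish-Chandra modules to representations of $G$}, Canad. J. Math. \textbf{41} (1989), 385--438.

\bibitem[CHM]{CHM}
W.~Casselman, H.~Hecht and D.~Mili\v ci\'c, \emph{Bruhat filtrations and Whittaker vectors for real groups}, Proc. Sympos. Pure Math. \textbf{68} (2000), 151--190.

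\bibitem[CWYZ]{CWYZ}
K.~Y.~Chan, K.~Wu, J.~Yu and H.~Zhang, \emph{Stability of the smooth Casselman--Jacquet functor}, arXiv:2606.06243.

\bibitem[CS]{CS}
Y.~Chen and B.~Sun, \emph{Schwartz homologies of representations of almost linear Nash groups}, J. Funct. Anal. \textbf{280} (2021), 108817.

\bibitem[CG]{CG}
L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part~I}, Cambridge University Press, 1990.

\bibitem[GGS]{GGS}
R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017), 223--256.

\bibitem[GW]{GW}
S.~J.~Greenfield and N.~R.~Wallach, \emph{Global hypoellipticity and Liouville numbers}, Proc. Amer. Math. Soc. \textbf{31} (1972), 112--114.

\bibitem[HT]{HT}
H.~Hecht and J.~L.~Taylor, \emph{A remark on Casselman's comparison theorem}, in Geometry and representation theory of real and $p$-adic groups, Progr. Math. \textbf{158}, Birkh\"auser, 1998, 139--146.

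\bibitem[Hum]{Hum}
J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. \textbf{94}, Amer. Math. Soc., 2008.

\bibitem[LLY]{LLY}
N.~Li, G.~Liu and J.~Yu, \emph{A proof of Casselman's comparison theorem}, Represent. Theory \textbf{25} (2021), 994--1020.

\bibitem[VW]{VW}
D.~A.~Vogan and N.~R.~Wallach, \emph{Intertwining operators for real reductive groups}, Adv. Math. \textbf{82} (1990), 203--243.

\bibitem[Wa1]{Wa1}
N.~R.~Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\bibitem[Wa2]{Wa2}
N.~R.~Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

\bibitem[WZ]{WZ}
K.~Wu and H.~Zhang, \emph{Archimedean Bernstein--Zelevinsky theory and homological branching laws}, arXiv:2509.08719.

\bibitem[XY]{XY}
J.~Xiao and J.~Yu, \emph{A proof of Casselman's comparison conjecture}, arXiv:2611.25367.

\bibitem[YD]{YD}
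A.~Yom Din, \emph{On properties of the Casselman--Jacquet functor}, arXiv:1609.02523.

\end{thebibliography}
\end{document}
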